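\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\nm}{\mathrm{N}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{An elementary count of two-dimensional tori over $\bQ$ by Artin conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_2^{\tor}(X)$ be the number of two-dimensional tori over $\bQ$ of Artin conductor at most $X$. J.~Lee proved that $X\log X\ll N_2^{\tor}(X)\ll X^{1+o(1)}$, and that $N_2^{\tor}(X)\ll_\ve X(\log X)^{1+\ve}$ if the Cohen--Lenstra heuristics hold for $p=3$. We give a short proof of Lee's theorem in the sharp, unconditional form $N_2^{\tor}(X)\asymp X\log X$. The upper bound comes from counting integers in residue classes, and its only analytic input is Mertens' estimates.
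\end{abstract}
\maketitle

\section{Introduction}

\subsection{Counting number fields}

Number fields are subfields of $\bC$. We write $D_K$ for the absolute discriminant of $K$ and $K^c$ for its Galois closure. The functions $\tau$ and $\omega$ count divisors and distinct prime divisors. Implied constants are absolute unless a subscript is shown.

Davenport and Heilbronn \cite{DH71} proved that, up to isomorphism,
\begin{equation}\label{eqDH}
\#\{F \text{ non-Galois cubic} : D_F\le X\}\sim \frac{X}{3\zeta(3)}.
\end{equation}
(The Galois cubic fields number only $O(X^{1/2})$ \cite{Coh54}.) Counting tori leads to the weighted sum
\[
S(X):=\sum_{D_F\le X}2^{\omega(D_F)}
\]
over all isomorphism classes of cubic fields. It also leads to quartic fields $L$ with a quadratic subfield $K$, ordered by $D_L/D_K$. Asymptotics for these are due to M\"aki \cite{Mak93} for the cyclic Galois group and to Altu\u{g}--Shankar--Varma--Wilson \cite{ASVW21} for the dihedral one.

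\subsection{Counting algebraic tori by Artin conductor}

Taking character lattices identifies isomorphism classes of two-dimensional tori $T$ over $\bQ$ with conjugacy classes of continuous homomorphisms $\rho_T:G_\bQ\to\GL_2(\bZ)$. The image $G_T$ is finite, and the kernel cuts out the splitting field of $T$. Let $C(T)$ be the Artin conductor of $\rho_T\otimes\bQ$. Let $N_2^{\tor}(X)$ count the classes with $C(T)\le X$, and let $N_2^{\tor}(X;H)$ count those among them with $G_T$ conjugate to $H$. Following \cite{Lee21}, put
\[
H_{12,A}:=\langle g,h\rangle,\qquad
g=\begin{pmatrix}1&-1\\1&0\end{pmatrix},\quad h=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
This group is dihedral of order $12$.

Lee conjectured that $N_2^{\tor}(X)\sim cX\log X$. The main theorem of that paper \cite[Theorem 1.3]{Lee21} has two parts. The first is
\begin{equation}\label{eqLee1}
X\ll N_2^{\tor}(X;H_{12,A})\le N_2^{\tor}(X)\ll_\ve X^{1+\frac{\log 2+\ve}{\log\log X}},\qquad N_2^{\tor}(X)\gg X\log X.
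\end{equation}
The second assumes the Cohen--Lenstra prediction for all moments of the size $h_3(E)$ of the $3$-torsion in class groups of quadratic fields $E$, and states that
\begin{equation}\label{eqLee2}
N_2^{\tor}(X;H_{12,A})\le N_2^{\tor}(X)\ll_\ve X(\log X)^{1+\ve}.
\end{equation}
The same upper bounds are quoted in the recent paper \cite{Lee26}.

Lee's proof goes through the twelve nontrivial possibilities for $G_T$. Eleven are settled by known asymptotics, including \cite{DH71,Mak93,ASVW21}. For $H_{12,A}$, the formula of Cohen and Thorne \cite{CT14} reduces the problem to the sum $\sum_{D_E<X}h_3(E)\tau(D_E)$, which is then estimated twice, once for \eqref{eqLee1} and once for \eqref{eqLee2}.

Chan, Koymans, Pagano and Sofos \cite[Theorem 1.1]{CKPS24b} later showed, in the equivalent language of $6$-torsion, that this sum is $O(X\log X)$. They apply a general sieve theorem \cite{CKPS24a}, descended from Erd\H{o}s \cite{Erd52}, to the level of distribution for cubic fields obtained in \cite{BTT24}. Inserting their result into Lee's argument already gives $N_2^{\tor}(X)\ll X\log X$ unconditionally. The bound $S(X)\ll X\log X$ is likewise deduced from their result in \cite[Section 2]{KLST25}. What the present paper contributes is a short and direct proof of these bounds.

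\subsection{Main result and the structure of the paper}

\begin{theorem}\label{thm1}
(Theorem \ref{thm4}) As $X\to\infty$,
\[
N_2^{\tor}(X)\asymp X\log X\qquad\text{and}\qquad N_2^{\tor}(X;H_{12,A})\gg X.
\]
In particular, \eqref{eqLee1} and \eqref{eqLee2} both hold unconditionally.
\end{theorem}

The proof of the upper bound uses no class group estimate, no sieve theorem and no earlier count of number fields. The only such count used anywhere is \eqref{eqDH}, which gives the lower bound for $H_{12,A}$, as it does in \cite{Lee21}.

Section \ref{Sec2} contains two lemmas. The first places a binary form in a box, and the second bounds $2^{\omega(n)}$ by a sum over divisors of size at most $n^{1/4}$, losing only a constant factor on average. In Section \ref{Sub31} we combine them to bound $S(X)$, which is the heart of the matter. Section \ref{Sub32} applies the first lemma to quartic fields; it serves only to replace the citations of \cite{Mak93,ASVW21}. In Section \ref{Sec4} we divide the tori into three classes and prove the theorem.

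Several ideas are borrowed. The use of $H_{12,A}\cong S_3\times C_2$ is Lee's, and Lemma \ref{lem4} is a form of \cite[Proposition 4.2]{Lee21}. Applying Erd\H{o}s's method to cubic discriminants is the idea of \cite{CKPS24b}. Lemma \ref{lemDiv} compresses that method, Rankin's trick included, into one inequality of the van der Corput--Landreau type \cite{Lan89}. Lemma \ref{lemRed} is a discrete version of Bhargava's averaging over fundamental domains (see \cite{BST13}), and the pairs of forms in Section \ref{Sub32} are in the spirit of \cite{Bha04}.

\section{Preliminaries}\label{Sec2}

\subsection{Standard facts}

We use the following textbook results.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Every finite subgroup of $\GL_2(\bZ)$ is conjugate to a subgroup of $H_{12,A}$ or of the group $H_{8,A}$ of signed permutation matrices \cite[Chapter IX]{New72}.

\item\label{F2} The Artin conductor is multiplicative in direct sums. The permutation representation on the embeddings of a number field $K$ has conductor $D_K$. If $p$ does not divide the order of the image, then inertia at $p$ has cyclic image $\langle s\rangle$, and the exponent of $p$ in the conductor is $\rank(s-I)$ \cite[VII.11]{Neu99}.

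\item\label{F3} For each cubic field $F$ there is an irreducible integral binary cubic form $f$, the index form of $\mathcal O_F$, such that $|\disc f|=D_F$ and $F\cong\bQ[x]/(f(x,1))$ \cite[Section 2]{BST13}. These properties are preserved by $\GL_2(\bZ)$.

\item\label{F4} (Mertens) For $z\ge2$ we have $\sum_{p\le z}1/p\le\log\log z+O(1)$ and $\sum_{p\le z}(\log p)/p\ll\log z$.
\end{enumerate}
We also use repeatedly that a residue class modulo $e$ has at most $3Y/e$ elements in $[-Y,Y]$ when $e\le Y$.

\subsection{Reduction of binary forms}

\begin{lemma}\label{lemRed}
Let $\Lambda$ be a lattice of covolume $1$ in a Euclidean plane. There are a basis $u,v$ of $\Lambda$ and a number $t\in\{1,2,4,\dots\}$ with the following property. Let $f$ be any real form of degree $n\in\{2,3\}$ on the plane with $|f(w)|\le M\|w\|^n$ for all $w$ and $f(u)\neq0$. Then the $t^2$ forms
\[
f_j(x,y):=f\bigl(xu+y(v+ju)\bigr)\qquad(0\le j<t^2)
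\]
are distinct, and the coefficient of $x^{n-i}y^i$ in each of them is $O(Mt^{2i-n})$.
\end{lemma}

\begin{proof}
Take a Gauss-reduced basis, so that $\|u\|\le\|v\|$ and $1\le\|u\|\|v\|\le2$. Then $\|v\|\ge1$, and we choose $t$ with $t\le\|v\|<2t$. We get $\|u\|\le2/t$ and $\|v+ju\|\le4t$. Thus the form $f_j(tx,y/t)$ is bounded by $6^nM$ on $[-1,1]^2$, so its coefficients are $O(M)$. This is the stated bound. The forms are distinct because the coefficient of $x^{n-1}y$ changes by $nf(u)$ when $j$ increases by $1$.
\end{proof}

\subsection{A divisor inequality}

For squarefree $e>1$ with largest prime factor $P(e)$, put
\[
W(e):=256^{\log e/\log P(e)},
\]
and put $W(1):=1$.

\begin{lemma}\label{lemDiv}
For squarefree $n\ge1$ and for $X\ge2$,
\[
2^{\omega(n)}\le32\sum_{\substack{e\mid n\\ e\le n^{1/4}}}W(e)
\qquad\text{and}\qquad
\sum_{\substack{e\le X\\ e\text{ squarefree}}}\frac{W(e)}{e}\ll\log X.
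\]
\end{lemma}

\begin{proof}
The first inequality is clear for $n=1$, so let $n=p_1\cdots p_k$ with $p_1<\dots<p_k$. Let $m=p_1\cdots p_j$, with $0\le j<k$, be the longest initial product not exceeding $n^{1/4}$, and let $p=p_{j+1}$. At least half of the $2^j$ divisors $e$ of $m$ satisfy $e^2\ge m$. For each of these,
\[
p^{k-j}\le n<(pm)^4\le p^4e^8.
\]
All prime factors of $e$ are less than $p$, so $2^{k-j}\le16\cdot256^{\log e/\log p}\le16W(e)$. Summing over these $e$ gives $2^{k-1}\le16\sum W(e)$, as required.

In the second sum, consider the terms with $P(e)=p$. Since $256^s\le1+255s$ for $0\le s\le1$, they contribute at most
\[
\frac{256}{p}\prod_{\ell<p}\Bigl(1+\frac{256^{\log\ell/\log p}}{\ell}\Bigr)
\le\frac{256}{p}\exp\Bigl(\sum_{\ell<p}\frac1\ell+\frac{255}{\log p}\sum_{\ell<p}\frac{\log\ell}{\ell}\Bigr)
\ll\frac{\log p}{p}
\]
by \ref{F4}, where $\ell$ runs over primes. Now sum over $p\le X$ and use \ref{F4} again.
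\end{proof}

\section{Counting cubic and quartic fields}

\subsection{Upper bound for \texorpdfstring{$S(X)$}{S(X)}}\label{Sub31}

\begin{proposition}\label{propCubic}
For $X\ge2$ we have $S(X)\ll X\log X$.
\end{proposition}

\begin{proof}
Let $F$ be a cubic field with $D_F\le X$, and take $f$ as in \ref{F3}. Factoring over $\bR$, we can write $f=\phi\circ\gamma$, where $\gamma\in\GL_2(\bR)$ and $\phi$ is $xy(x+y)$ or $x(x^2+y^2)$. Comparing discriminants gives $|\det\gamma|^6\le X$. For the Euclidean norm $\|w\|:=|\gamma w|/|\det\gamma|^{1/2}$, the lattice $\bZ^2$ has covolume $1$ and $|f(w)|\le|\gamma w|^3\le X^{1/4}\|w\|^3$.

Lemma \ref{lemRed} therefore attaches to $F$ a number $t$ and $t^2$ distinct forms $ax^3+bx^2y+cxy^2+dy^3$, all equivalent to $f$, with
\begin{equation}\label{eqBox3}
0<|a|\le Yt^{-3},\qquad|b|\le Yt^{-1},\qquad|c|\le Yt,\qquad|d|\le Yt^3.
\end{equation}
Here $Y=\kappa X^{1/4}$ for an absolute constant $\kappa\ge1$. Each of these forms determines $F$ up to isomorphism. If $B_t$ is the set of integral forms satisfying \eqref{eqBox3} and $0<|\disc f|\le X$, it follows that
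\[
S(X)\le\sum_{t=1,2,4,\dots}t^{-2}\sum_{f\in B_t}2^{\omega(\disc f)}.
\]
It suffices to show that the inner sum is $O(X\log X)$.

Fix $a$ and $b$. Let $n(f)$ be the product of the primes that divide $\disc f$ but not $\gcd(a,b)$, so that
\[
2^{\omega(\disc f)}\le\tau(\gcd(a,b))\,2^{\omega(n(f))}.
\]
If $p\mid n(f)$, then $f$ is nonzero modulo $p$ and has a multiple root in $\mathbb P^1(\overline{\mathbb F}_p)$. This root is unique, hence defined over $\mathbb F_p$. It is not $(1:0)$, since $p\nmid\gcd(a,b)$. Writing it as $(r:1)$, we find
\[
c\equiv-3ar^2-2br,\qquad d\equiv2ar^3+br^2\pmod p.
\]
So $(c,d)$ lies in one of at most $p$ classes modulo $p$. For squarefree $e$, the condition $e\mid n(f)$ therefore confines $(c,d)$ to at most $e$ classes modulo $e$. If $e\le X^{1/4}\le Y$, this leaves at most $e\cdot(3Yt/e)(3Yt^3/e)$ pairs $(c,d)$. As $n(f)\le X$, Lemma \ref{lemDiv} gives
\[
\sum_{(c,d)\,:\,f\in B_t}2^{\omega(n(f))}\ll Y^2t^4\sum_{\substack{e\le X^{1/4}\\ e\text{ squarefree}}}\frac{W(e)}{e}\ll Y^2t^4\log X.
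\]
Finally, since $a\neq0$,
\[
\sum_{a,b}\tau(\gcd(a,b))\le\sum_{\delta\le Yt^{-3}}\frac{3Yt^{-3}}{\delta}\cdot\frac{3Yt^{-1}}{\delta}\ll Y^2t^{-4}.
\]
The product of the last two bounds is $Y^4\log X\ll X\log X$.
\end{proof}

\subsection{Quartic fields ordered by conductor}\label{Sub32}

\begin{proposition}\label{propQuartic}
For $X\ge2$, there are $O(X\log X)$ pairs of fields $K\subset L$ such that $K$ is quadratic, $L$ is quartic but not biquadratic, and $D_L/D_K\le X$.
\end{proposition}

\begin{proof}
Write $L=K(\sqrt\alpha)$ and $(\alpha)=\mathfrak a\mathfrak b^{-2}$, with $\mathfrak a$ a squarefree integral ideal and $\mathfrak b$ a fractional ideal. Put $A:=\nm\mathfrak a=|\nm\alpha|(\nm\mathfrak b)^2$. Every prime factor of $\mathfrak a$ ramifies in $L$, so $D_KA\le D_L/D_K\le X$.

We first attach two quadratic forms to $(K,L)$. Fix a square root $\sqrt\Delta$ of the discriminant of $K$. Let $w\mapsto w_1$ be the inclusion $K\subset\bC$ and $w\mapsto w_2$ the other embedding, both extended linearly to $K\otimes\bR$. On this plane define
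\[
q(w):=\frac{w_1w_2}{\nm\mathfrak b},\qquad
q'(w):=\frac{\alpha_1w_1^2-\alpha_2w_2^2}{\sqrt\Delta},\qquad
\|w\|^2:=\frac{|\alpha_1w_1^2|+|\alpha_2w_2^2|}{\sqrt{D_KA}}.
\]
The lattice $\mathfrak b$ has Gram determinant $|\nm\alpha|(\nm\mathfrak b)^2D_K/(D_KA)=1$. The arithmetic--geometric mean and triangle inequalities give
\[
|q(w)|\le\sqrt{D_K}\,\|w\|^2,\qquad|q'(w)|\le\sqrt A\,\|w\|^2.
\]
Both forms take integer values on $\mathfrak b$; for $q'$ this is because $\alpha w^2\in\mathcal O_K$. Neither vanishes on $K^\times$, since $q'(w)=0$ would give $\alpha w^2\in\bQ$ and make $L$ biquadratic.

In any basis $u,v$ of $\mathfrak b$, write $q=ax^2+bxy+cy^2$ and $q'=a'x^2+b'xy+c'y^2$. Then
\begin{equation}\label{eqApolar}
bb'=2(ac'+a'c).
\end{equation}
Indeed, $bb'-2ac'-2a'c$ is the polarization of the discriminant, so its vanishing does not depend on the coordinates, and it vanishes in the coordinates $w_1,w_2$. Moreover, the six coefficients arise from at most two pairs $(K,L)$. To see this, let $\theta=v/u$. The factorization $q=a(x+\theta_1y)(x+\theta_2y)$ determines $K$ and leaves two choices for $(\theta_1,\theta_2)$. The value of $\sqrt\Delta\,q'$ at $(x,y)=(-\theta_2,1)$ is $\alpha_1u_1^2(\theta_1-\theta_2)^2$, which then determines $L$.

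Now restrict to $2^i\le D_K<2^{i+1}$, where $0\le i\le\log_2X$. Lemma \ref{lemRed} attaches to $(K,L)$ a number $t$ and $t^2$ distinct integer solutions of \eqref{eqApolar} with
\[
0<|a|\le U/t,\quad|b|\le U,\quad|c|\le Ut,\qquad
0<|a'|\le V/t,\quad|b'|\le V,\quad|c'|\le Vt.
\]
Here $U=\kappa2^{i/2}$ and $V=\kappa(X/2^i)^{1/2}$ for an absolute constant $\kappa$. As $\sum_i\sum_tt^{-2}\ll\log X$, it suffices to show that this box contains $O(X)$ solutions.

Sort the solutions by $\delta=\gcd(a,a')\le\min(U,V)$. Since $\delta\mid bb'$, there is a factorization $\delta=\delta_1\delta_2$ with $\delta_1\mid b$ and $\delta_2\mid b'$. So there are at most $9UV\tau(\delta)/\delta$ choices of $(b,b')$. Given $a,a',b,b'$, equation \eqref{eqApolar} fixes $c$ modulo $|a|/\delta$, and $c$ determines $c'$. By this and the symmetric statement, the number of pairs $(c,c')$ is at most
\[
3t\delta\min\Bigl(\frac{U}{|a|},\frac{V}{|a'|}\Bigr)\le3t\delta\sqrt{\frac{UV}{|aa'|}}.
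\]
The sum of $|a|^{-1/2}$ over the multiples $a$ of $\delta$ with $0<|a|\le U/t$ is $O(\sqrt{U/t}/\delta)$, and similarly for $a'$. Hence the number of solutions is
\[
\ll\sum_{\delta\ge1}\frac{UV\tau(\delta)}{\delta}\cdot t\delta\sqrt{UV}\cdot\frac{\sqrt{UV}}{t\delta^2}
=U^2V^2\sum_{\delta\ge1}\frac{\tau(\delta)}{\delta^2}\ll X.\qedhere
\]
\end{proof}

\section{Counting algebraic tori of dimension \texorpdfstring{$2$}{2}}\label{Sec4}

\subsection{Three classes of tori and their conductors}

By \ref{F1} we may assume that $G_T$ lies in $H_{8,A}$ or in $H_{12,A}$. Its elements have order $1,2,3,4$ or $6$, so one of the following cases occurs. Conductors are computed by \ref{F2}.

\begin{enumerate}[label=(\roman*)]
\item\label{c1} \emph{Every element of $G_T$ has order at most $2$.} Then $\rho_T\otimes\bQ$ is a sum of two characters of order at most $2$. If $\Delta_1,\Delta_2$ are their fundamental discriminants, with $1$ allowed, then $C(T)=|\Delta_1\Delta_2|$ and the splitting field is $\bQ(\sqrt{\Delta_1},\sqrt{\Delta_2})$.

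\item\label{c2} \emph{$G_T$ has an element of order $4$.} Then $G_T\le H_{8,A}$ permutes the four vectors $(\pm1,0),(0,\pm1)$ transitively and faithfully. The stabilizers of the first axis and of $(1,0)$ cut out fields $K\subset L$ of degrees $2$ and $4$. The splitting field is $L^c$, so $L$ is not biquadratic. The permutation representation on the four vectors is the sum of $\rho_T\otimes\bQ$ and the permutation representation on the two axes. Hence $C(T)=D_L/D_K$.

\item\label{c3} \emph{$G_T$ has an element of order $3$.} Then $G_T\le H_{12,A}=\{\pm I\}\times H_0$, where $H_0=\langle g^2,h\rangle\cong S_3$ acts by its two-dimensional irreducible representation. Accordingly $\rho_T=\chi\sigma$, with $\chi:G_\bQ\to\{\pm1\}$ and $\sigma:G_\bQ\to H_0$. The character $\chi$ cuts out $\bQ(\sqrt m)$ for a squarefree integer $m$, possibly $1$. The image of $\sigma$ is a transitive subgroup of $S_3$, so $1\oplus\sigma$ is the permutation representation of a cubic field $F$, and $\sigma$ has conductor $D_F$. The splitting field is $F^c(\sqrt m)$.
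\end{enumerate}

\begin{lemma}\label{lem4}
In case \ref{c3}, let $k$ be the product of the primes that divide $m$ but not $6D_F$. Then $C(T)\asymp D_Fk^2$.
\end{lemma}

\begin{proof}
The exponents of $2$ and $3$ on both sides are bounded, because $\bQ_2$ and $\bQ_3$ have finitely many extensions of degree at most $12$. For $p>3$, let $\eta s$ generate the image of inertia, where $\eta=\pm1$ and $s\in H_0$. Then $\eta=-1$ exactly when $p\mid m$. The exponents of $p$ in $C(T)$ and $D_F$ are $\rank(\eta s-I)$ and $\rank(s-I)$. If $p\mid D_F$, the eigenvalues of $s$ are $1,-1$ or the two primitive cube roots of unity, so the two ranks agree. If $p\nmid D_F$, then $s=I$, and $\rank(\eta s-I)$ is $2$ when $p\mid m$ and $0$ otherwise.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm4}
As $X\to\infty$, we have $N_2^{\tor}(X)\asymp X\log X$ and $N_2^{\tor}(X;H_{12,A})\gg X$. In particular, \eqref{eqLee1} and \eqref{eqLee2} both hold unconditionally.
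\end{theorem}

\begin{proof}
A group of order at most $12$ has $O(1)$ homomorphisms to $H_{8,A}$ or $H_{12,A}$, so each field is the splitting field of $O(1)$ tori. For the upper bound it is thus enough to count splitting fields. Case \ref{c1} gives $O(X\log X)$ of them, since $|\Delta_1\Delta_2|\le X$. So does case \ref{c2}, by Proposition \ref{propQuartic}. In case \ref{c3}, Lemma \ref{lem4} gives $D_Fk^2\le\beta X$ for an absolute constant $\beta$. Given $F$ and $k$, the integer $m/k$ is a squarefree divisor of $6D_F$ of either sign, so it has at most $8\cdot2^{\omega(D_F)}$ values. By Proposition \ref{propCubic}, and since $S(Z)=0$ for $Z<2$, the number of splitting fields is at most
\[
8\sum_{k\ge1}S(\beta X/k^2)\ll X\log X\sum_{k\ge1}k^{-2}\ll X\log X.
\]

Conversely, each pair of fundamental discriminants $\Delta_1,\Delta_2$ defines a torus of class \ref{c1} with diagonal $\rho_T$, and the torus determines the pair up to order. Fundamental discriminants have positive density, so
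\[
N_2^{\tor}(X)\gg\sum_{|\Delta_1|\le\sqrt X}\frac{X}{|\Delta_1|}\gg X\log X.
\]

Next let $F$ be a non-Galois cubic field, with associated surjection $\sigma:G_\bQ\to H_0$. As $F^c$ has only one quadratic subfield, we can choose $m\in\{-1,-3\}$ with $\sqrt m\notin F^c$. If $\chi$ is the character of $\bQ(\sqrt m)$, then $\chi\sigma$ maps onto $H_{12,A}$. The corresponding torus has $C(T)\ll D_F$ by Lemma \ref{lem4} with $k=1$. It determines $F$ up to isomorphism, because the subgroups of index $3$ in $H_{12,A}$ are Sylow $2$-subgroups and hence conjugate. Now \eqref{eqDH} gives $N_2^{\tor}(X;H_{12,A})\gg X$.

The last assertion follows because, for large $X$, $\log X$ is smaller than both $X^{\log2/\log\log X}$ and $(\log X)^{1+\ve}$.
\end{proof}

\begin{thebibliography}{CKPS24b}

\bibitem[ASVW21]{ASVW21} S. A. Altu\u{g}, A. Shankar, I. Varma and K. H. Wilson, \emph{The number of $D_4$-fields ordered by conductor}, J. Eur. Math. Soc. 23 (2021), 2733--2785.

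\bibitem[Bha04]{Bha04} M. Bhargava, \emph{Higher composition laws I}, Ann. of Math. 159 (2004), 217--250.

\bibitem[BST13]{BST13} M. Bhargava, A. Shankar and J. Tsimerman, \emph{On the Davenport--Heilbronn theorems and second order terms}, Invent. Math. 193 (2013), 439--499.

\bibitem[BTT24]{BTT24} M. Bhargava, T. Taniguchi and F. Thorne, \emph{Improved error estimates for the Davenport--Heilbronn theorems}, Math. Ann. 389 (2024).

\bibitem[CKPS24a]{CKPS24a} S. Chan, P. Koymans, C. Pagano and E. Sofos, \emph{Averages of multiplicative functions along equidistributed sequences}, arXiv:2402.08710.

\bibitem[CKPS24b]{CKPS24b} S. Chan, P. Koymans, C. Pagano and E. Sofos, \emph{$6$-torsion and integral points on quartic threefolds}, arXiv:2403.13359.

\bibitem[CT14]{CT14} H. Cohen and F. Thorne, \emph{Dirichlet series associated to cubic fields with given quadratic resolvent}, Michigan Math. J. 63 (2014), 253--273.

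\bibitem[Coh54]{Coh54} H. Cohn, \emph{The density of abelian cubic fields}, Proc. Amer. Math. Soc. 5 (1954), 476--477.

\bibitem[DH71]{DH71} H. Davenport and H. Heilbronn, \emph{On the density of discriminants of cubic fields. II}, Proc. Roy. Soc. London Ser. A 322 (1971), 405--420.

\bibitem[Erd52]{Erd52} P. Erd\H{o}s, \emph{On the sum $\sum_{k=1}^x d(f(k))$}, J. London Math. Soc. 27 (1952), 7--15.

\bibitem[KLST25]{KLST25} P. Koymans, R. J. Lemke Oliver, E. Sofos and F. Thorne, \emph{Asymptotics for $6$-torsion and $D_6$-extensions}, arXiv:2512.21920.

\bibitem[Lan89]{Lan89} B. Landreau, \emph{A new proof of a theorem of van der Corput}, Bull. London Math. Soc. 21 (1989), 366--368.

\bibitem[Lee21]{Lee21} J. Lee, \emph{Counting algebraic tori over $\bQ$ by Artin conductor}, arXiv:2104.02855.

\bibitem[Lee26]{Lee26} J. Lee, \emph{An upper bound for counting algebraic tori over $\bQ$ by Artin conductor}, arXiv:2608.03651.

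\bibitem[M\"ak93]{Mak93} S. M\"aki, \emph{The conductor density of abelian number fields}, J. London Math. Soc. 47 (1993), 18--30.

\bibitem[Neu99]{Neu99} J. Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.

\bibitem[New72]{New72} M. Newman, \emph{Integral Matrices}, Academic Press, 1972.

\end{thebibliography}

\end{document}
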